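\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mb}{\underline{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Optimal bound on the ramification filtration]{The optimal upper bound on the Abbes-Saito filtration for finite flat group schemes}
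\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the last break of the Abbes-Saito filtration of a finite flat group scheme $G$, commutative or not, over a complete discrete valuation ring. The bound is an explicit piecewise linear function of the elementary divisors of $\omega_G$, and it is the smallest possible among bounds that are monotone in these divisors and invariant under base change. In particular, we find the optimal bound in terms of the degree of $G$, improving a theorem of Tian. As an application, we show that the canonical subgroup of level $n$ is a step of the Abbes-Saito filtration for all Hodge heights less than $1/(p^{n-2}(p+1))$, with an optimal range of indices.
\end{abstract}
\maketitle

Fix a complete discretely valued field $K$ of residue characteristic $p>0$, with ring of integers $\cO_K$, uniformizer $\pi$, and valuation $v$ such that $v(\pi)=1$. Put $e=v(p)$, so that $e=\infty$ in equal characteristic. Consider a finite flat group scheme $G$ over $\cO_K$ with \'etale generic fiber; it need not be commutative. Its Abbes-Saito filtration $(G^a)$, introduced in \cite{AS02,AS03,AM} and recalled in Section 1, is trivial for large $a$. We are interested in its last break
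\[c(G)=\inf\{a>0\;|\;G^a \text{ is trivial}\}.\]
Write the module of invariant differentials as
\[\omega_G\simeq\bigoplus_{j\geq1}\cO_K/\pi^{m_j(G)},\qquad m_1(G)\geq m_2(G)\geq\cdots\geq0,\]
and put $\mb(G)=(m_j(G))_{j\geq 1}$ and $\deg(G)=\sum_jm_j(G)$. For $G$ commutative of $p$-power order, Tian \cite{Ti} proved that $c(G)\leq\frac{p}{p-1}\deg(G)$. He noted that there is room for improvement if $p$ does not kill $G$, or if $G$ contains many copies of one subgroup. We determine here how far the bound can be improved.

Let $\mb=(m_j)_{j\geq1}$ be a non-increasing sequence of rational numbers, almost all zero. We put
\[D_n(\mb)=m_1+\frac{m_2}{p}+\cdots+\frac{m_n}{p^{n-1}}.\]
If $m_1\leq e$, we set $\beta(\mb)=\frac{p}{p-1}m_1$. If $(n-1)e<m_1\leq ne$ for an integer $n\geq2$, we set
\[\beta(\mb)=\frac{e}{p-1}+\min\Bigl\{m_1,\ \max\Bigl\{(n-1)e,\ \frac{p^nD_n(\mb)-ne}{p^n-1}\Bigr\}\Bigr\}.\]
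The function $\beta$ is non-decreasing in each $m_j$. Our main result is the following.

\begin{thm}\label{main-thm}
\emph{(i)} Every finite flat and generically \'etale group scheme $G$ over $\cO_K$ satisfies $c(G)\leq\beta(\mb(G))$.

\emph{(ii)} For every sequence $\mb$ as above, there are a finite extension $L/K$ and a commutative finite flat and generically \'etale group scheme $G$ over $\cO_L$ such that $m_j(G)\leq m_j$ for all $j$ and $c(G)=\beta(\mb)$. Here the invariants of $G$ are measured with the extension of $v$ to $L$.
\end{thm}

Thus $\beta(\mb)$ is the maximum of $c(G)$ under the constraints $m_j(G)\leq m_j$. We do not claim that this maximum is reached over $K$ itself, or with equality in all the constraints. Keeping only the exponent or only the length of $\omega_G$, we obtain two simpler bounds.

\begin{cor}\label{main-cor}
Let $G$ be as in \emph{\ref{main-thm}(i)}.

\emph{(i)} We have $c(G)\leq m_1(G)+\frac{1}{p-1}\min\{m_1(G),e\}$.

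\emph{(ii)} If $(n-1)e<\deg(G)\leq ne$ for an integer $n\geq2$, then
\[c(G)\leq\frac{e}{p-1}+\max\Bigl\{(n-1)e,\ \frac{p^n\deg(G)-ne}{p^n-1}\Bigr\}.\]
Over finite extensions of $K$, the first bound is attained for every rational value of $m_1(G)\geq 0$, and the second for every rational value of $\deg(G)>e$.
\end{cor}

Already (i) is strictly better than Tian's bound, unless $\omega_G$ is cyclic and killed by $p$. The other general bound known to us is Hattori's \cite[Thm.~7]{Ha06}: if $K$ has characteristic $0$ and $G$ is commutative and killed by $p^n$, then $c(G)\leq ne+\frac{e}{p-1}$. This too follows from (i), without commutativity, since the $p^n$-th power map acts on $\omega_G$ as multiplication by $p^n$. For example, if $p=3$, $G$ is killed by $9$ and $\deg(G)=\frac32e$, then Tian's bound is $\frac94e$, Hattori's is $\frac52e$, and (ii) gives $\frac{31}{16}e$.

The main step towards \ref{main-thm} is an inequality involving all the breaks. Let $c_j(G)$ be the supremum of the $a>0$ such that $G^a$ has order at least $p^j$, or $0$ if there is no such $a$. We have $c_1(G)=c(G)$.

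\begin{thm}\label{thm-breaks}
For $G$ as in \emph{\ref{main-thm}(i)} and every $n\geq1$, we have
\[\sum_{j=1}^n\frac{c_j(G)}{p^{j-1}}\leq\frac{p}{p-1}\sum_{j=1}^n\frac{m_j(G)}{p^{j-1}}.\]
\end{thm}

To prove it, we present $G$ as a fiber of $\GL_N\to\GL_N/G$. The tubular neighborhoods of $G$ are then affinoid groups, so that their normalized integral models, in the sense of \cite{AS03}, are smooth. This lets us follow the elementary divisors of a Jacobian matrix as the radius varies (Lemma \ref{lemma-local}). The idea is borrowed from the study of the discriminant of a cover of a one-dimensional disc as a function of the radius \cite{Lu,Ra,Ba}. Two more facts are needed in characteristic $0$. The first is $c(G)\leq m_1(G)+\frac{e}{p-1}$, a divided power estimate in the manner of Fontaine \cite{Fo}. The second is that, beyond $\frac{e}{p-1}$, a non-trivial step of the filtration has length at most $e$ (Prop.~\ref{prop-gap}). The extremal groups are models of $\mu_{p^n}$ of the kind studied in \cite{SOS,MRT}.

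Tian's bound was designed for the theory of canonical subgroups. He deduced from it that the canonical subgroup $C_n$ of level $n$, constructed by Fargues \cite{Fa}, is a step of the Abbes-Saito filtration. For $p\geq3$, Hattori \cite{Ha13} then constructed $C_n$ for all truncated Barsotti-Tate groups $G$ of level $n$ and Hodge height $w<1/(p^{n-2}(p+1))$, which is the classical range for elliptic curves. Under the stronger condition $w<1/(2p^{n-1})$, he showed that $C_n=G^a$ for $\frac{p(p^n-1)}{(p-1)^2}ew<a<\frac{ep(1-w)}{p-1}$. In Theorem \ref{thm-can} we remove this stronger condition and enlarge the interval; for elliptic curves, the new interval is exact.

\subsection{Notation} We fix a complete algebraically closed valued extension $\C$ of $K$ with $v(\C^\times)=\R$, and write $\kappa$ for its residue field and $\Kb\subset\C$ for the algebraic closure of $K$. Since $\cO_\C^\times$ is divisible, the integral powers of $\pi$ extend to a homomorphism $a\mapsto\pi^a$ from $\R$ to $\C^\times$ with $v(\pi^a)=a$. The valuation of a tuple is the minimum of the valuations of its entries. If $R$ is a ring of formal power series over $\cO_K$, we put $R_K=R[1/\pi]$ and denote also by $v$ its $\pi$-adic valuation. Note that $R_K$ is factorial and that $R_K^\times=\pi^{\Z}R^\times$.

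\section{Proof of Theorem \ref{main-thm}}

\subsection{}\label{recall} We begin with the definition of the filtration \cite{AS03,AM}. For $a>0$, the subgroup $G^a$ depends only on the neutral component of $G$, and so does $\omega_G$. Suppose therefore that $G$ is connected, and write its algebra as $\cO_K[[x_1,\dots,x_d]]/(f_1,\dots,f_d)$, with the unit section at the origin. Let $X$ be the open unit polydisc over $\C$. For a real number $a>0$, the tubular neighborhood
\[X^a=\{x\in X\;|\;v(f(x))\geq a\}\]
is an affinoid. Let $X^a_0$ be its connected component containing the origin. For rational $a$, the flat closed subgroup $G^a$ is defined by $G^a(\Kb)=G(\Kb)\cap X_0^a$. It is independent of the presentation. If $G$ has order $p$, then $G^a=G$ exactly for $a\leq\frac{p}{p-1}\deg(G)$; see the introduction of \cite{Ti}.

The filtration commutes with finite extensions of $K$, and the inequalities to be proved are homogeneous in $v$. So we may extend $K$ and renormalize $v$ at will. \emph{Until the end of \ref{proof-i}, we assume that $G$ is connected and that $\Gamma=G(\Kb)$ equals $G(\cO_K)$.} In particular, $\Gamma$ is a $p$-group.

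\subsection{}\label{present} The regular representation embeds $G$ in some $\GL_N$ over $\cO_K$. The quotient $\GL_N/G$ is smooth, because $\GL_N$ is a finite flat cover of it. Completing $\GL_N\to\GL_N/G$ at the unit of the special fiber, we get a $G$-torsor $\Spec B\to\Spec A$, where
\[A=\cO_K[[y_1,\dots,y_d]]\subset B=\cO_K[[x_1,\dots,x_d]],\qquad y_i=f_i(x),\quad f_i(0)=0.\]
The algebra of $G$ is $B/(f_1,\dots,f_d)$, and we use this presentation from now on. The map $f:X\to Y$ of open unit polydiscs is a finite \'etale $\Gamma$-torsor, and $X^a$ is the inverse image of the ball $\bD^a=\{v(y)\geq a\}$. The group $X$ acts on $Y$ on the left, and $f(x)=x\cdot0$. For all real $a>0$ we put $\Gamma^a=\Gamma\cap X_0^a$.

\begin{prop}\label{prop-basic}
\emph{(i)} The affinoids $X^a$ and $X_0^a$ are subgroups of $X$, the subgroup $\Gamma^a$ is normal in $\Gamma$, and $X_0^a\to\bD^a$ is a $\Gamma^a$-torsor. In particular, $\Gamma^a=1$ if and only if $f$ has a section over $\bD^a$.

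\emph{(ii)} Let $\Delta$ be a normal subgroup of $\Gamma$, with scheme theoretic closure $H\subset G$. Then $(G/H)^a(\Kb)=\Gamma^a\Delta/\Delta$ for $a\in\Q_{>0}$.
\end{prop}

\begin{proof}
A point of $X$ and its inverse act on $Y$ through power series with coefficients in $\cO_\C$, hence by isometries. So $x\cdot0\in\bD^a$ if and only if $x\cdot\bD^a=\bD^a$, and $X^a$ is a subgroup. Its neutral component $X^a_0$ is a normal subgroup. Since $X^a\to\bD^a$ is a $\Gamma$-torsor over a connected base, (i) follows.

The invariant ring $B^H$ is a completed local ring of $\GL_N/H$, hence a power series ring, and $B^H/(f_1,\dots,f_d)$ is the algebra of $G/H$. The corresponding tubular neighborhood is $X^a/\Delta$, whose neutral component is the image of $X^a_0$. This gives (ii).
\end{proof}

\subsection{}\label{charts} We use the following standard facts on the canonical reduction of reduced affinoids over $\C$; see \cite[6.3.5, 6.4.3]{BGR}. A finite morphism has finite reduction. The ring of power-bounded functions is topologically of finite type over $\cO_\C$, and its special fiber is the canonical reduction. As a product of reduced $\kappa$-schemes is reduced, this integral model commutes with products.

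For $a>0$, the integral model of $X^a_0$ is therefore a flat formal group scheme with reduced special fiber, so it is smooth. The subgroup $W_a\subset X^a_0$ of points reducing to the unit is thus an open unit polydisc. Choose coordinates $z_1,\dots,z_d$ on $W_a$ centered at the unit. The map
\[F_a=\pi^{-a}f\]
is given on $W_a$ by $d$ elements of $\cO_\C[[z_1,\dots,z_d]]$ without constant term. On the reduction of $X_0^a$, it induces a finite morphism $\widetilde F_a$ to $\mathbf{A}^d_\kappa$, which is the orbit map of the origin for the reduction of the action of $X_0^a$ on $\bD^a$. Hence $\widetilde F_a^{-1}(0)$ is a finite group scheme, with neutral component $\Spec\kappa[[z]]/(\widetilde F_a)$. For $a=0$, we put $W_0=X$ and $F_0=f$; then $\Spec\kappa[[z]]/(\widetilde F_0)=G\otimes\kappa$ is again a connected finite group scheme.

For $a\geq0$, let $J_a\in M_d(\cO_\C)$ be the Jacobian matrix of $F_a$ at the origin of $W_a$. Let $m_1(a)\geq\dots\geq m_d(a)$ be the valuations of its elementary divisors, and put $m_j(a)=0$ for $j>d$. These numbers do not depend on the coordinates, and $m_j(0)=m_j(G)$.

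\begin{lemma}\label{lemma-mono}
For $0\leq b<a$, we have $X_0^a\subset W_b$, and $m_j(a)\leq m_j(b)$ for all $j$.
\end{lemma}

\begin{proof}
The inclusion is clear if $b=0$. If $b>0$, the reduction of $X_0^a$ is connected and maps into the finite set $\widetilde F_b^{-1}(0)$, hence to the unit.

Next, $z\mapsto\pi^{a-b}z$ maps the closed unit polydisc to $W_b$, and $v(F_b)\geq a-b$ on its image. This image is thus contained in $X_0^a$. By functoriality of reduction, the open unit polydisc is mapped into $W_a$, by a map whose Jacobian matrix $M$ at the origin is necessarily integral. We have $J_aM=J_b$, so the cokernel of $J_a$ is a quotient of that of $J_b$.
\end{proof}

\begin{lemma}\label{lemma-local}
Let $a\geq0$, and let $r$ be the number of nonzero $m_j(a)$. There are coordinates $z_j$ on $W_a$ and powers $q_1,\dots,q_d$ of $p$, with $q_j\geq p$ for $j\leq r$ and $q_j=1$ for $j>r$, such that for all sufficiently small $\epsilon>0$:

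\emph{(i)} $X_0^{a+\epsilon}=\{z\in W_a\;|\;v(z_j)\geq\epsilon/q_j\text{ for all }j\}$;

\emph{(ii)} $|\Gamma^{a+\epsilon}|=q_1\cdots q_d$;

\emph{(iii)} $m_j(a+\epsilon)=m_j(a)-\epsilon(1-1/q_j)$ for $1\leq j\leq d$.
\end{lemma}

\begin{proof}
By the structure theorem for connected finite group schemes over a perfect field \cite[14.4]{Wa}, the ring $\kappa[[z]]/(\widetilde F_a)$ is a tensor product of algebras $\kappa[T]/(T^q)$ with $q>1$ a power of $p$. Lift the generators $T$ to $\kappa[[z]]$, complete them to a coordinate system by elements of the ideal $(\widetilde F_a)$, and lift this system to $\cO_\C[[z]]$. In the new coordinates,
\[(\widetilde F_a)=(z_1^{q_1},\dots,z_d^{q_d})\]
for some powers $q_j\geq 1$ of $p$. The number of $q_j>1$ is the corank of the reduction of $J_a$, which is $r$.

Give $z_j$ the weight $1/q_j$. Apart from the $z_j^{q_j}$, every monomial occurring in $\widetilde F_a$ has weight $>1$. Hence
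\[F_a=M\cdot(z_j^{q_j})_j+F^++F^-,\]
where $M\in\GL_d(\cO_\C)$, the monomials of $F^+$ have weight $>1$, and $F^-$ consists of finitely many non-constant monomials whose coefficients have valuation at least some $s>0$. For $z\in W_a$, put $\rho(z)=\min_jq_jv(z_j)>0$. If $\rho(z)\leq s$, the first term dominates and $v(F_a(z))=\rho(z)$. If $\rho(z)>s$, then $v(F_a(z))>s$. So for $\epsilon\leq s$, the intersection $W_a\cap X^{a+\epsilon}$ is the closed polydisc $\{\rho\geq\epsilon\}$. Together with \ref{lemma-mono}, this proves (i).

In the coordinates $z'_j=\pi^{-\epsilon/q_j}z_j$, the map $F_{a+\epsilon}$ is an endomorphism of the closed unit polydisc with reduction $\widetilde M\cdot((z_j')^{q_j})_j$. Its degree is therefore $q_1\cdots q_d$, and (ii) follows from \ref{prop-basic}(i). We also get
\[J_{a+\epsilon}=J_a\cdot\diag\bigl(\pi^{-\epsilon(1-1/q_j)}\bigr).\]
We compute the elementary divisors of both matrices by Gaussian elimination. Among the entries of $J_a$ of minimal valuation, take as pivot one whose column has the largest $q_j$. For small $\epsilon$, the corresponding entry of $J_{a+\epsilon}$ has minimal valuation too. The two Schur complements differ by the same scaling of the remaining columns, so we can continue by induction. This proves (iii) after a renumbering of the $z_j$. Finally, $m_j(a+\epsilon)\geq0$ forces $q_j=1$ for $j>r$, and then $q_j>1$ for all $j\leq r$.
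\end{proof}

\subsection{Proof of Theorem \ref{thm-breaks}}\label{proof-breaks} We use an elementary remark. Let $\Phi:[0,T]\to\R$ be the sum of a non-increasing function and a continuous function, and suppose that for each $a<T$ we have $\Phi(a+\epsilon)\leq\Phi(a)$ for small $\epsilon>0$. Then $\Phi(T)\leq\Phi(0)$. Indeed, the set $\{a\;|\;\Phi(a)\leq\Phi(0)\}$ contains its supremum by the first assumption, and this supremum is $T$ by the second.

We apply this to
\[\Phi(a)=\sum_{j=1}^np^{1-j}m_j(a)+\int_0^a\bigl(1-\max\{p^{-n},|\Gamma^t|^{-1}\}\bigr)\,dt.\]
The first assumption holds by \ref{lemma-mono}. For the second, take the notation of \ref{lemma-local} and put $l=\min\{n,r\}$. Just to the right of $a$, the sum in $\Phi$ decreases at the rate
\[\sum_{j=1}^{l}p^{1-j}\Bigl(1-\frac1{q_j}\Bigr)\geq\sum_{j=1}^{l}\frac{1}{q_1\cdots q_{j-1}}\Bigl(1-\frac1{q_j}\Bigr)=1-\frac{1}{q_1\cdots q_l}.\]
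The product $q_1\cdots q_l$ is at least $p^n$ if $l=n$, and it equals $|\Gamma^{a+\epsilon}|$ if $l=r$. So this rate is at least the rate of growth of the integral. Letting $T$ tend to infinity, we obtain
\[D_n(\mb(G))\geq\int_0^\infty\bigl(1-\max\{p^{-n},|\Gamma^t|^{-1}\}\bigr)\,dt=(p-1)\sum_{j=1}^np^{-j}c_j(G).\]
This is the assertion of the theorem.\qed

\medskip
The same argument yields an estimate that will serve in Section 2. For a point $\gamma\in G(\cO_{\Kb})$, let $v(\gamma)$ be the minimal valuation of the values at $\gamma$ of the augmentation ideal. Let $i(G)$ be the maximum of $v(\gamma)$ over the non-trivial points, or $0$ if $G$ is trivial. It depends only on the neutral component of $G$.

\begin{prop}\label{prop-lower}
We have $c(G)\leq\deg(G)+i(G)$.
\end{prop}

\begin{proof}
Let $i(a)$ be the maximum of $v(z(\gamma))$ over the non-trivial $\gamma\in\Gamma\cap W_a$, where $z$ denotes coordinates on $W_a$, and let $i(a)=0$ if there is no such $\gamma$. We have $i(0)=i(G)$. For $b<a$, the inclusion $W_a\subset W_b$ is given by integral power series without constant term, so $i(a)\leq i(b)$.

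Suppose $a<c(G)$, and put $q=\max_jq_j$ in \ref{lemma-local}. For small $\epsilon>0$ the group $\Gamma\cap W_{a+\epsilon}$ is non-trivial, and \ref{lemma-local}(i) gives $i(a+\epsilon)\leq i(a)-\epsilon/q$. By \ref{lemma-local}(iii), the sum of the $m_j$ drops by at least $\epsilon(1-1/q)$. It remains to apply the remark in \ref{proof-breaks} to $\Phi(a)=\sum_jm_j(a)+i(a)+a$ and $T=c(G)$.
\end{proof}

In the next three statements, $K$ has characteristic $0$. As $B_K$ is \'etale over $A_K$, the derivations $\partial_i=\partial/\partial y_i$ extend to $B_K$, and they commute with $\Gamma$.

\begin{lemma}\label{lemma-der}
\emph{(i)} We have $c(G)\leq m_1(G)+\frac{e}{p-1}$.

\emph{(ii)} Let $a>0$ be an integer and $B'=B^{G^a}$. For every multi-index $\alpha$, the operator $\pi^{a|\alpha|}\partial^\alpha/\alpha!$ preserves $B'$.
\end{lemma}

\begin{proof}
(i) Put $m=m_1(G)$. Since $\Spec B\to\Spec A$ is a $G$-torsor, the module $\Omega^1_{B/A}\simeq B\otimes\omega_G$ is killed by $\pi^m$. Hence $\pi^m\partial_i$ preserves $B$. In the formal inverse $\sum_{\alpha\neq 0}(\partial^\alpha x)(0)y^\alpha/\alpha!$ of $f$, the coefficient of $y^\alpha$ thus has valuation at least $-|\alpha|(m+\frac{e}{p-1})$. This series defines a section over $\bD^a$ for any $a>m+\frac e{p-1}$.

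(ii) By \ref{prop-basic}, the cover $X/\Gamma^a\to Y$ has a section over $\bD^a$ through the origin. The group $X$ acts transitively on $X/\Gamma^a$, and by isometries on $Y$. So every point $x'$ of $X/\Gamma^a$ lies on a section over the closed ball of radius $|\pi|^a$ around its image. For $g\in B'$, Cauchy's inequalities on this ball show that $\pi^{a|\alpha|}\partial^\alpha g/\alpha!$ has an integral value at $x'$. An element of $B'_K$ whose values on the open unit polydisc $X/\Gamma^a$ are all integral belongs to $B'$.
\end{proof}

The following proposition is an analogue of the classical fact that the $p$-th power map sends the units of level $a>\frac e{p-1}$ onto those of level $a+e$. For commutative groups one could argue with the logarithm of a formal group. In general $Y$ has no group structure, and we use translations in the coordinates $y_i$ instead.

\begin{prop}\label{prop-gap}
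If $a>\frac{e}{p-1}$, $b>a+e$ and $\Gamma^a\neq1$, then $\Gamma^b\neq\Gamma^a$.
\end{prop}

\begin{proof}
Suppose that $\Gamma^b=\Gamma^a$. Shrinking $[a,b]$ slightly and extending $K$, we may assume that $a$ and $b$ are integers and that $K$ contains a primitive $p$-th root of unity $\zeta$. As $\Gamma$ is a $p$-group, $\Gamma^a$ has a subgroup of index $p$ which is normal in $\Gamma$. By \ref{prop-basic}(ii), we may replace $G$ by the corresponding quotient, presented as in \ref{present}. Then $Z=\Gamma^a$ has order $p$, and so it is central. We will show that $\Gamma^b=1$, which is a contradiction.

Let $B'=B^{G^a}$. The inclusions of power series rings $A\subset B'\subset B$ are finite and flat, so they preserve $v$. Since $B'_K$ is factorial, Kummer theory gives $B_K=B'_K[\phi]$ for a unit $\phi$ on which a generator of $Z$ acts by $\zeta$. After scaling by a power of $\pi$, we have $\phi\in B^\times$ and $u=\phi^p\in B'^\times$. Put $\xi_i=\pi^a\partial_iu/u$, which lies in $B'$ by \ref{lemma-der}(ii). We claim that
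\begin{equation}\label{claim}
v(\xi_i)\geq\frac{e}{p-1}\qquad(1\leq i\leq d).
\end{equation}

Fix $i$, write $\partial=\partial_i$, and consider the ring homomorphism
\[\tau_t=\sum_{k\geq0}\frac{(\pi^at)^k\partial^k}{k!}:B_K\to B_K[[t]].\]
We let it act on power series coefficientwise. It commutes with $\Gamma$ and satisfies $\tau_{t+t'}=\tau_t\tau_{t'}$. It maps $A$ to $A[[t]]$, and $B'$ to $B'[[t]]$ by \ref{lemma-der}(ii). The series $\Theta(t)=\tau_t(\phi)/\phi$ is invariant under $Z$. For $\gamma\in\Gamma$ we have $\gamma\phi/\phi\in B'^\times$, because $Z$ is central. Hence $\gamma\mapsto\gamma\Theta/\Theta$ is a cocycle of $\Gamma/Z$ with values in $B'[[t]]^\times$.

The ring $B'[[t]]_K$ is Galois with group $\Gamma/Z$ over the factorial ring $A[[t]]_K$. By Hilbert's Theorem 90, there is a unit $\psi$ of $B'[[t]]_K$ such that $\Theta/\psi$ is $\Gamma$-invariant. Dividing $\psi$ by its invariant constant term, we may assume that $\psi\in 1+tB'[[t]]$. Then
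\[U(t)=(\Theta/\psi)^p=\frac{\tau_t(u)}{u\,\psi^p}\]
is integral and invariant, so it lies in $1+tA[[t]]$. The identity $\Theta(t+t')=\Theta(t)\,\tau_t(\Theta(t'))$ shows that the unit $Q=\psi(t)\,\tau_t(\psi(t'))/\psi(t+t')$ of $B'[[t,t']]$ is invariant, and that
\begin{equation}\label{cocycle}
U(t+t')=U(t)\,\tau_t(U(t'))\,Q^p,\qquad Q\in A[[t,t']]^\times.
\end{equation}
The coefficient of $t$ in $U$ is congruent to $\xi_i$ modulo $p$. So \eqref{claim} follows from Lemma \ref{lemma-cocycle} below.

Now let $g$ be the section of $X/Z\to Y$ over $\bD^a$ through the origin, and consider the formal series
\[\mathcal{L}(y)=\frac1p\log\frac{u(g(y))}{u(0)}.\]
Let $\alpha\neq0$ be a multi-index, choose $i$ with $\alpha_i>0$, and let $\alpha'$ be obtained from $\alpha$ by lowering $\alpha_i$ by one. The coefficient of $y^\alpha$ in $\mathcal{L}$ is $(p\alpha_i\pi^a)^{-1}(\partial^{\alpha'}\xi_i/\alpha'!)(0)$. By \eqref{claim} and \ref{lemma-der}(ii), its valuation is at least
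\[\frac{e}{p-1}-e-v(\alpha_i)-a|\alpha|\geq\frac{e}{p-1}-(a+e)|\alpha|.\]
As $b>a+e$, the series $\mathcal{L}$ converges on $\bD^b$ and has valuation $>\frac{e}{p-1}$ there. Thus $\phi(0)\exp(\mathcal{L})$ is a $p$-th root of $u\circ g$ on $\bD^b$. This lifts $g$ to a section of $f$ over $\bD^b$, whence $\Gamma^b=1$.
\end{proof}

\begin{lemma}\label{lemma-cocycle}
Let $a>\frac{e}{p-1}$ be an integer, and let $U=1+\xi t+\cdots\in A[[t]]$ satisfy \eqref{cocycle}. Then $v(\xi)\geq\frac{e}{p-1}$.
\end{lemma}

\begin{proof}
Let $P=(1+\eta)^p$ be a $p$-th power in $A[[t,t']]$, and let $P_1\in A[[t']]$ be its coefficient of $t$. We have
\begin{equation}\label{powers}
v(P-1)<\frac{pe}{p-1}\quad\Longrightarrow\quad v(P_1)>v(P-1).
\end{equation}
Indeed, the hypothesis forces $v(\eta)<\frac e{p-1}$, and then $v(P-1)=pv(\eta)<e+v(\eta)\leq v(P_1)$. We will apply this twice.

Put $\Lambda(t)=\partial U/U=(\partial\xi)t+\cdots\in A[[t]]$ and $\sigma=v(\Lambda)\in[0,\infty]$. By Taylor's formula,
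\[\frac{\tau_s(U(t))}{U(t)}=\exp\Bigl(\sum_{k\geq1}s^k\ell_k(t)\Bigr),\qquad\ell_k=\frac{\pi^{ka}}{k}\cdot\frac{\partial^{k-1}\Lambda}{(k-1)!}.\]
We have $v(\ell_k)\geq ka-v(k)+\sigma$. Moreover $ka-v(k)>a$ for $k\geq2$, since $v(k)\leq\frac{(k-1)e}{p-1}$. The argument of the exponential thus has valuation $>\frac e{p-1}$. Recall that $v(\exp(z)-1-z)>v(z)$ for nonzero $z$ in this range.

We first show that
\begin{equation}\label{sigma}
\sigma\geq\min\Bigl\{v(\xi),\ \frac{pe}{p-1}-a\Bigr\}.
\end{equation}
Suppose not. The left side of \eqref{cocycle} is symmetric in $t$ and $t'$, so
\[P=\frac{\tau_t(U(t'))}{U(t')}\cdot\frac{U(t)}{\tau_{t'}(U(t))}\]
is a $p$-th power. Up to terms of valuation $>a+\sigma$, we have $P\equiv1+\pi^a(t\Lambda(t')-t'\Lambda(t))$, and hence $P_1\equiv\pi^a(\Lambda(t')-t'\partial\xi)$. As $v(\partial\xi)\geq v(\xi)>\sigma$, we get $v(P_1)=v(P-1)=a+\sigma<\frac{pe}{p-1}$. This contradicts \eqref{powers}.

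Now assume that $v(\xi)<\frac{e}{p-1}$. Substitute $(jt,t)$ for $(t,t')$ in \eqref{cocycle}, and take the product over $0\leq j\leq p-1$. We find that
\[P=U(pt)\exp\Bigl(-\sum_{k\geq1}S_kt^k\ell_k(t)\Bigr),\qquad S_k=\sum_{j=1}^{p-1}j^k,\]
is a $p$-th power. If $p-1$ does not divide $k$, then $p$ divides $S_k$, and $v(S_k\ell_k)\geq e+a>e+v(\xi)$. If $k=(p-1)k'$, then $v(k)\leq(k'-1)e$, so $ka-v(k)\geq(p-1)a$. In this case \eqref{sigma} gives
\[v(S_k\ell_k)\geq\min\Bigl\{(p-1)a+v(\xi),\ \frac{pe}{p-1}+(p-2)a\Bigr\}>e+v(\xi).\]
Finally, $U(pt)\equiv1+p\xi t$ modulo $p^2$, and $2e>e+v(\xi)$. Therefore $P\equiv1+p\xi t$ up to terms of valuation $>e+v(\xi)$. Since $e+v(\xi)<\frac{pe}{p-1}$, this again contradicts \eqref{powers}.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}(i)}\label{proof-i} Write $c=c(G)$, $c_j=c_j(G)$ and $\mb=\mb(G)$. Theorem \ref{thm-breaks} for $n=1$ gives $c\leq\frac{p}{p-1}m_1$, which settles the case $m_1\leq e$. Suppose that $(n-1)e<m_1\leq ne$ with $n\geq2$, so that $K$ has characteristic $0$. In view of \ref{lemma-der}(i), it suffices to prove that
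\begin{equation}\label{goal}
c-\frac{e}{p-1}\leq\frac{p^nD_n(\mb)-ne}{p^n-1}\qquad\text{whenever}\qquad c-\frac{e}{p-1}>(n-1)e.
\end{equation}
Under this assumption, we show by induction that $c_j\geq c-(j-1)e$ for $1\leq j\leq n$. Suppose this holds for some $j<n$. The interval $(\frac e{p-1},c-je)$ is not empty. For $a$ in it, choose $b$ with $a+e<b<c_j$. Then $|\Gamma^b|\geq p^j$, so $|\Gamma^a|\geq p^{j+1}$ by \ref{prop-gap}. Hence $c_{j+1}\geq c-je$.

Theorem \ref{thm-breaks} now gives
\[D_n(\mb)\geq(p-1)\sum_{j=1}^np^{-j}\bigl(c-(j-1)e\bigr)=(1-p^{-n})\Bigl(c-\frac{e}{p-1}\Bigr)+p^{-n}ne,\]
which is \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{main-thm}(ii)} If $m_1\leq e$, we take a group scheme of order $p$ and degree $m_1$, which exists over a finite extension of $K$ by \cite{TO}. Suppose that $(n-1)e<m_1\leq ne$ with $n\geq2$, and write
\[\beta(\mb)=ne+\frac{e}{p-1}-\theta,\qquad0\leq\theta\leq e.\]
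If $\theta=e$, we take $\mu_{p^{n-1}}$, for which $\omega\simeq\cO_K/p^{n-1}$ and $c=(n-1)e+\frac e{p-1}$. Assume $\theta<e$. The definition of $\beta$ then gives
\[m_1-ne+\theta\geq0\qquad\text{and}\qquad(m_1-ne+\theta)+\sum_{j=2}^np^{1-j}m_j\geq p^{-n}\theta.\]
So we can choose rational numbers $\nu_1,\dots,\nu_n\geq0$ such that
\[\nu_1\leq m_1-ne+\theta,\qquad\nu_j\leq m_j\quad(j\geq2),\qquad\sum_{j=1}^np^{1-j}\nu_j=p^{-n}\theta.\]
In a finite extension $L$ of $K$, choose elements $\alpha_j$ of valuation $\nu_j$. Put $\lambda_1=\alpha_1$ and $\lambda_j=\alpha_j\lambda_{j-1}^p$. Then $\nu_j\leq v(\lambda_j)\leq v(\lambda_n)=\theta/p<e/p$.

Let $\cG^{\lambda}=\Spec\cO_L[x,(1+\lambda x)^{-1}]$, with the group law $x+x'+\lambda xx'$ \cite{SOS}. The monic polynomial
\[P_j(x)=\lambda_j^{-p}\bigl((1+\lambda_jx)^p-1\bigr)\]
is integral and reduces to $x^p$. It defines a homomorphism $\cG^{\lambda_j}\to\cG^{\lambda_j^p}$, while $x\mapsto\alpha_{j+1}x$ defines a homomorphism $\cG^{\lambda_{j+1}}\to\cG^{\lambda_j^p}$. Hence the polynomials
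\[f_j=P_j(x_j)-\alpha_{j+1}x_{j+1}\quad(1\leq j<n),\qquad f_n=P_n(x_n)\]
cut out a subgroup $G$ of $\prod_j\cG^{\lambda_j}$. It is connected, finite and flat of order $p^n$, and the character $1+\lambda_1x_1$ identifies its generic fiber with $\mu_{p^n}$.

The Jacobian matrix of $f$ at the origin is bidiagonal. Its diagonal entries have valuations $\delta_j=e-(p-1)v(\lambda_j)>e/p$, and the entries just above them have valuations $\nu_2,\dots,\nu_n<e/p$. Taking the latter as pivots, we see that the elementary divisors have valuations $\nu_2,\dots,\nu_n$ and
\[\sum_{j=1}^n\delta_j-\sum_{j=2}^n\nu_j=ne+v(\lambda_1)-pv(\lambda_n)=ne-\theta+\nu_1\leq m_1.\]
Thus $m_j(G)\leq m_j$ for all $j$.

Finally, map the closed disc $\{v(z-1)\geq\frac{e}{p-1}\}$ to the open unit polydisc by $x_j=(z^{p^{j-1}}-1)/\lambda_j$. On this disc we have $f_j=0$ for $j<n$, and
\[v(f_n)=v(z^{p^n}-1)-\theta\geq\beta(\mb).\]
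Its image is a connected subset of $X^{\beta(\mb)}$. It contains the origin, for $z=1$, and a non-trivial point of $G$, for $z$ a primitive $p$-th root of unity. So $c(G)\geq\beta(\mb)$. Equality follows from (i) and the monotonicity of $\beta$.\qed

\subsection{Proof of Corollary \ref{main-cor}} The first bound is immediate from the definition of $\beta$. It implies the second if $m_1(G)\leq(n-1)e$. Otherwise $(n-1)e<m_1(G)\leq ne$, and we use $D_n(\mb(G))\leq\deg(G)$.

We have $\beta(m,m,0,\dots)=m+\frac1{p-1}\min\{m,e\}$, so the first bound is attained by \ref{main-thm}(ii). For $\deg(G)=D$, the second bound equals $\beta(D,0,\dots)$. It is therefore attained by a group of degree at most $D$. Taking a product with groups of order $p$, we can make the degree equal to $D$ without lowering $c$.\qed

\section{Applications to canonical subgroups}

From now on, $K$ has characteristic $0$, $p\geq3$, and group schemes are commutative of $p$-power order.

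\subsection{}\label{facts} We will use the following standard facts. The degree is additive in short exact sequences. A homomorphism $G\to H$ maps $G^a(\Kb)$ into $H^a(\Kb)$, and onto it if the homomorphism is faithfully flat \cite[2.3.2, 2.3.5]{AM}. The valuation $v(\gamma)$ of a point does not decrease under homomorphisms, and is preserved by closed immersions. If $E$ has order $p$, then its nonzero points have valuation $\deg(E)/(p-1)$, and its Cartier dual satisfies $\deg(E)+\deg(E^\vee)=e$ \cite{TO}. Since the maximum defining $i(G)$ is attained at a point of order $p$, it follows that
\begin{equation}\label{i-deg}
i(G)\leq\frac{\deg(G)}{p-1}.
\end{equation}

Let $G$ be a truncated Barsotti-Tate group of level $n$, height $h$ and dimension $d$ over $\cO_K$, with $0<d<h$. Its Hodge height $w\in[0,1]$ is the truncated $p$-adic valuation of the determinant of the Verschiebung on the Lie algebra of $G\otimes\cO_K/p$. The groups $G^\vee$ and $G[p^j]$, $1\leq j\leq n$, have the same Hodge height as $G$ (see \cite[Prop.~2]{Fa} for the dual).

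\begin{thm}[{\cite[Thm.~1.1(1)]{Ha13}}]\label{thm-Hat}
If $w<1/(p^{n-2}(p+1))$, then $G$ has a finite flat closed subgroup $C_n$ of order $p^{nd}$, its canonical subgroup of level $n$, with the following properties.

\emph{(i)} Modulo $\pi^{e(1-p^{n-1}w)}$, it is the kernel of the $n$-th iterate of Frobenius.

\emph{(ii)} We have $\deg(G/C_n)=\frac{p^n-1}{p-1}ew$.

\emph{(iii)} The canonical subgroup of level $n$ of $G^\vee$ is $(G/C_n)^\vee$.
\end{thm}

We write $C_j$ for the canonical subgroup of $G[p^j]$. The interval in the next theorem is non-empty exactly when $w$ satisfies the hypothesis of \ref{thm-Hat}.

\begin{thm}\label{thm-can}
Assume $w<1/(p^{n-2}(p+1))$. Then $G^a=C_n$ for every rational number $a$ such that
\[\frac{p^n+p^{n-1}-1}{p-1}\,ew<a\leq\frac{e(p-w)}{p-1}.\]
Moreover, $C_n(\Kb)$ is free of rank $d$ over $\Z/p^n\Z$.
\end{thm}

\begin{proof}
We first show by induction on $n$ that
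\begin{equation}\label{i-quot}
i(G/C_n)\leq\frac{p^{n-1}ew}{p-1}.
\end{equation}
For $n=1$, this follows from \eqref{i-deg}. Let $n\geq2$ and $H=G[p^{n-1}]/C_{n-1}$. In characteristic $p$, multiplication by $p$ maps the kernel of the $n$-th iterate of Frobenius into that of the $(n-1)$-th. So $p:C_n\to H$ vanishes modulo $\pi^{e(1-p^{n-1}w)}$. As $e(1-p^{n-1}w)>p^{n-2}ew\geq i(H)$, this homomorphism is zero. We obtain a faithfully flat homomorphism $G/C_n\to H$, whose kernel $N$ has degree $p^{n-1}ew$ by \ref{thm-Hat}(ii). Now \eqref{i-quot} follows from $i(G/C_n)\leq\max\{i(N),i(H)\}$ and \eqref{i-deg}.

Let $a$ be as in the statement. By \eqref{i-quot}, \ref{thm-Hat}(ii) and \ref{prop-lower}, we have $a>c(G/C_n)$. Hence $G^a\subset C_n$.

We show next that $C_1\subset G[p]^a$. Otherwise, after an extension of $K$, there is a quotient $E$ of $G[p]$ of order $p$ in which $G[p]^a$ has trivial image and $C_1$ does not. Then $E^a=0$, so $\frac{p}{p-1}\deg(E)<a$, which gives $\deg(E^\vee)>ew/p$. A generator $\gamma$ of $E^\vee(\Kb)\subset G[p]^\vee(\Kb)$ thus satisfies $v(\gamma)>\frac{ew}{p(p-1)}$, and its image $\bar\gamma$ in $C_1^\vee$ is nonzero. By \ref{thm-Hat}(iii), the group $C_1^\vee$ is the quotient of $G[p]^\vee$ by its canonical subgroup, and so it has degree $ew$. Let $I$ be the augmentation ideal of $G[p]^\vee$. By \ref{thm-Hat}(i), the augmentation ideal of $C_1^\vee$ pulls back into $I^p+\pi^{e(1-w)}I$. Using $w<\frac p{p+1}$, we get
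\[v(\bar\gamma)\geq\min\{pv(\gamma),\ e(1-w)+v(\gamma)\}>\frac{ew}{p-1},\]
which contradicts \eqref{i-deg}.

Therefore $p^{n-1}G^a(\Kb)=G[p]^a(\Kb)$ has order at least $p^d$, and $G^a(\Kb)$ contains a copy of $(\Z/p^n\Z)^d$. Since $G^a\subset C_n$ and $C_n$ has order $p^{nd}$, both assertions follow.
\end{proof}

\begin{rem}
Neither end of the interval can be moved. Let $G$ be the $p^n$-torsion of an elliptic curve, with $0<w<1/(p^{n-2}(p+1))$. Then $G/C_n$ lies in a one-dimensional formal group, so it is defined by $f(x)=\prod_\gamma(x-x(\gamma))$, where $\gamma$ runs over its points. The group $N$ above (with $N=G/C_1$ if $n=1$) has order $p$, so \eqref{i-quot} is an equality. The disc $v(x)\geq i(G/C_n)$ contains a nonzero point of $G/C_n$, and on it $v(f)\geq\deg(G/C_n)+i(G/C_n)$. Hence $(G/C_n)^a\neq0$, and $G^a\neq C_n$, at the left endpoint. On the other hand, the Newton polygon of multiplication by $p$ gives $i(G[p])=\frac{e(1-w)}{p-1}$, so $c(G[p])\leq\frac{e(p-w)}{p-1}$ by \ref{prop-lower}. Beyond the right endpoint, $G^a$ is thus killed by $p^{n-1}$ and differs from $C_n$.
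\end{rem}

\end{document}
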